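\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rv}{\mathsf R}
\newcommand{\sn}{\mathfrak s}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}_G}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\begin{document}

\title{Global Stability and Sharp Decay Rates for the Boltzmann Equation on Covering Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

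\begin{abstract}\noindent
We consider the Boltzmann equation for cutoff hard potentials on an infinite regular cover of a closed Riemannian three-manifold. For every metric, we prove that the Maxwellian is exponentially stable if and only if the deck group is non-amenable. For amenable groups and generic metrics, we prove that the squared $L^2$ norm of localized linearized solutions decays like the return probability of the random walk on the group, with matching upper and lower bounds. The upper bound holds for the nonlinear equation whenever the walk is transient. An example shows that an unbounded Killing field can lower the decay exponent. The proofs rest on a hypocoercive energy estimate, singular numbers in a von Neumann algebra, an approximate logarithmic convexity, and $L^\infty$--$L^2$ estimates along geodesics with conjugate points.
\end{abstract}

\tableofcontents

\section{Introduction}

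This paper concerns the return to equilibrium of a dilute gas that fills a noncompact curved space. Let $(X,g)$ be a smooth connected Riemannian three-manifold. Let $G$ be an infinite group of isometries acting freely and properly discontinuously, with $X/G$ compact. The main example is the universal cover of a closed manifold with infinite fundamental group. The Boltzmann equation on $X$ reads
\begin{equation}\label{BE}
\partial_tF+\T F=Q(F,F),\qquad F(0,x,v)=F_0(x,v),\qquad (x,v)\in TX,
\end{equation}
where $\T$ generates the geodesic flow $\Phi_t$ on $TX$. Collisions take place in each tangent space:
\[
Q(F_1,F_2)(v)=\int_{T_xX}\int_{|\omega|=1}|v-v_*|^\beta B_0(\cos\theta)
\big[F_1(v')F_2(v_*')-F_1(v)F_2(v_*)\big]\,d\omega\,dv_* .
\]
Here $v'=v-[(v-v_*)\cdot\omega]\omega$, $v_*'=v+v_*-v'$, and $\theta$ is the angle between $v-v_*$ and $\omega$. We assume that $0\le\beta\le1$ and that $B_0$ is even and continuous, with $0<B_0(z)\le C|z|$ for $z\ne0$. This includes hard spheres and cutoff Maxwell molecules.

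The Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ is a steady state. For $F=\mu+\mu^{1/2}f$, equation \eqref{BE} becomes
\begin{equation}\label{pert}
\partial_tf+\T f+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
with $\Gamma(f,h)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}h)$ and $Lf=-\Gamma(\mu^{1/2},f)-\Gamma(f,\mu^{1/2})$. We write $U(t)=e^{-t(\T+L)}$ for the linearized semigroup.

In flat geometry the behavior of small solutions is classical. Ukai \cite{Ukai74} proved exponential relaxation on the torus. In $\R^3$, Ukai \cite{Ukai76} and Nishida and Imai \cite{NI} constructed global solutions, and integrable perturbations decay in $L^2$ like $t^{-3/4}$. Hypocoercive proofs of whole-space rates are given in \cite{Duan,BDMMS}, and Guo \cite{Guo} introduced the $L^\infty$--$L^2$ method for bounded domains.

Much less is known in curved geometry. Han-Kwan and L\'eautaud \cite{HKL} treat the linear Boltzmann equation on compact manifolds. Villani \cite{Villani} treats the kinetic Fokker--Planck equation on compact manifolds, and points out how little of the theory of hypocoercivity has been developed in curved spaces. A formal fluid limit appears in \cite{LC}, and the non-cutoff equation is discussed in the preprint \cite{Santos}. Related stability results concern the massless Boltzmann equation on spatially flat cosmologies \cite{STV} and the Navier--Stokes equations in negative curvature \cite{WB}.

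For the heat equation on $X$, the role of the geometry is completely understood. By the theorems of Kesten \cite{Kesten} and Brooks \cite{Brooks}, the decay is exponential exactly when $G$ is non-amenable. In general, the heat kernel decays like the return probability of the random walk on $G$ \cite{VSC,PSC}. It is natural to ask whether the Boltzmann equation obeys the same laws, although it is not self-adjoint and transports momentum as well as mass and energy. To our knowledge this has not been decided for any non-flat cover, including hyperbolic space. We show that the first law always holds, and that the second holds for generic metrics but not for all of them.

\bigskip
\noindent{\bf Notation.}
We equip $TX$ with the Liouville measure $dx\,dv$. We fix $l\ge3$, put $w=(1+|v|^2)^{l/2}$, and set
\[
\|f\|_1=\|w^{-1}f\|_{L^1},\quad \|f\|_2=\|f\|_{L^2},\quad
\|f\|_\infty=\|wf\|_{L^\infty},\quad \|f\|_{1,\infty}=\|f\|_1+\|f\|_\infty .
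\]
Thus $\|f\|_2^2\le\|f\|_1\|f\|_\infty$. With $X_0$ a bounded Borel fundamental domain, we put $\|f\|_{\rm ul}=\sup_{\gamma\in G}\|\mathbf 1_{\gamma X_0}f\|_2$. Norms without a subscript are those of $L^2(X)$ or $\ell^2(G)$. The action of $\gamma\in G$ on functions and tensors by push-forward is written $\gamma\cdot f$.

Let $\Sigma\subset G\setminus\{e\}$ be a finite symmetric generating set. The Laplacian of $G$, its spectral distribution, and the return probability are
\[
\Delta_G\alpha(\gamma)=\sum_{\sigma\in\Sigma}\big(\alpha(\gamma)-\alpha(\gamma\sigma)\big),\quad
N(\lambda)=\langle\mathbf 1_{[0,\lambda]}(\Delta_G)\delta_e,\delta_e\rangle,\quad
p(t)=\langle e^{-t\Delta_G}\delta_e,\delta_e\rangle .
\]
The letters $C$ and $\kappa$ denote large and small positive constants. They depend only on $(X,g)$, $G$, $\Sigma$, $l$ and the collision kernel.

\bigskip
Our results are the following. Solutions are understood in the mild sense \eqref{mild}. They are unique among solutions for which $\|f(t)\|_\infty$ stays small (Lemma~\ref{lem-local}).

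\begin{theorem}\label{thm1}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] The group $G$ is non-amenable.
\item[\rm(b)] There are $C,\kappa>0$ such that $\|U(t)f\|_2\le Ce^{-\kappa t}\|f\|_2$ for all $f\in L^2(TX)$ and $t\ge0$.
\item[\rm(c)] There are $\varepsilon_0,C,\kappa>0$ such that, if $F_0=\mu+\mu^{1/2}f_0\ge0$ and $\|f_0\|_2+\|f_0\|_\infty\le\varepsilon_0$, then \eqref{BE} has a global solution $F\ge0$ with
\[
\|f(t)\|_2+\|f(t)\|_\infty\le Ce^{-\kappa t}\big(\|f_0\|_2+\|f_0\|_\infty\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $G$ be amenable, and assume that
\begin{equation}\label{H}
\text{every Killing field on $X$ is bounded, or }\operatorname{Ric}\le0 .
\end{equation}
\begin{enumerate}
\item[\rm(i)] For all $t\ge0$,
\begin{equation}\label{rate}
\|U(t)f\|_2\le Cp(\kappa t)^{1/2}\|f\|_{1,\infty},\qquad
\|U(t)f\|_\infty\le Cp(\kappa t)\|f\|_{1,\infty}.
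\end{equation}
\item[\rm(ii)] Suppose that $X$ has no nonzero Killing field, or that $G$ has polynomial growth. Then there is a smooth $f_\flat$, compactly supported in $x$ and with Gaussian decay in $v$, such that
\begin{equation}\label{lower}
\|U(t)f_\flat\|_2\ge\kappa\,p(Ct)^{1/2},\qquad t\ge0 .
\end{equation}
\item[\rm(iii)] Suppose that $G$ is not virtually $\Z$ or $\Z^2$. There is $\varepsilon_0>0$ such that, if $F_0=\mu+\mu^{1/2}f_0\ge0$ and $\|f_0\|_{1,\infty}\le\varepsilon_0$, then \eqref{BE} has a global solution $F\ge0$ with
\[
\|f(t)\|_2\le Cp(\kappa t)^{1/2}\|f_0\|_{1,\infty},\qquad
\|f(t)\|_\infty\le Cp(\kappa t)\|f_0\|_{1,\infty}.
\]
If $G$ has polynomial growth of degree $d\ge3$ and $f_0=\varepsilon f_\flat$ with $\varepsilon>0$ small, then $\|f(t)\|_2\asymp\varepsilon(1+t)^{-d/4}$.
\end{enumerate}
\end{theorem}

Condition \eqref{H} cannot be removed.

\begin{proposition}\label{prop-ex}
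There is a cover with $G=\Z$, so that $p(t)^{1/2}\asymp(1+t)^{-1/4}$, on which
\[
\sup\big\{\|U(t)f\|_2:\ \|f\|_{1,\infty}\le1\big\}\ge\kappa\,t^{-1/8},\qquad t\ge1 .
\]
\end{proposition}

\begin{remark}
\noindent{\rm(i)} Theorem~\ref{thm1} requires no curvature assumption and no condition on the mass, momentum or energy of $f_0$. It gives exponential stability on hyperbolic space, and on the universal cover of a closed hyperbolic manifold carrying any other metric.

\noindent{\rm(ii)} A generic metric on $X/G$ has no local Killing fields \cite{BCS}, and then both \eqref{rate} and \eqref{lower} apply. Take such a metric on a closed manifold of Euclidean, Nil or Sol type. On the universal cover, the sharp $L^2$ rates are respectively
\[
t^{-3/4},\qquad t^{-1},\qquad \exp(-\kappa t^{1/3}),
\]
the last one up to the value of $\kappa$; see \cite{VSC,Alex} for the return probabilities. The flat space $\R^3$ is covered by the second alternative in \eqref{H}.

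\noindent{\rm(iii)} Two questions are not settled here. For the recurrent groups, which are virtually $\Z$ or $\Z^2$, we treat only the linearized equation. For amenable covers violating \eqref{H}, we do not determine the rate.
\end{remark}

Let us describe the proofs. The Fourier transform is not available on $X$. The Nash argument for the heat equation does not apply either, since it needs a uniform $L^1$ bound and $U(t)$ does not preserve positivity. We begin instead with a modified energy in the tradition of \cite{SK,Duan,DMS,BCMT}. Its dissipation controls regularized versions of the gradients of density and temperature, and of the deformation tensor of the velocity. A slowly decaying solution is therefore close, on each translate of $X_0$, to two constants and a Killing field. This leads to a Laplacian on $G$ twisted by the action of $G$ on Killing fields. That action need not be unitary, which is the source of Proposition~\ref{prop-ex}. It cannot, however, destroy the spectral gap of a non-amenable group.

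For amenable groups we count the slow modes by their von Neumann dimension, as Gromov and Shubin \cite{GS} do for Laplacians. In one unit of time, the energy contracts by $e^{-\kappa\lambda}$ on a subspace of codimension at most $8N(\lambda)$. This subspace is not invariant under $U(t)$. The key point is that the determinant inequality of Fack and Kosaki \cite{FK} allows the estimate to be iterated nevertheless, and the codimension is only doubled.

For the lower bound we use the fact that $U(t)$ is symmetric for the indefinite form given by velocity reversal. Without Killing fields, a time average of this form is nonnegative up to an exponentially small error. This is enough for a variant of the logarithmic convexity method of \cite{AN}.

Section~\ref{sec2} collects the tools. Section~\ref{sec3} adapts the $L^\infty$ estimate of \cite{Guo} to the geodesic flow. Section~\ref{sec4} contains the $L^2$ theory, and Section~\ref{sec5} proves the two theorems. Uniqueness and nonnegativity are treated in Appendix~\ref{appA}, and Proposition~\ref{prop-ex} in Appendix~\ref{appB}.

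\section{Preliminaries}\label{sec2}

We use the following classical properties of $L$; see \cite[Chapter 7]{CIP} and \cite{Guo}. One has $L=\nu-K$, where $\nu$ depends only on $|v|$, $\nu\asymp(1+|v|)^\beta$, and $\nu\ge\nu_0>0$. We set $\nu_1=\nu_0/2$. The orthogonal projection onto $\ker L$ is
\[
\mathbf P_0f=\Big[a+b\cdot v+c\,\frac{|v|^2-3}{\sqrt6}\Big]\mu^{1/2},\qquad \mathbf P_1=I-\mathbf P_0,
\]
where $a,c$ are functions and $b$ is a vector field on $X$. The operator $L$ is self-adjoint, and $\langle Lf,f\rangle\ge\kappa\|\mathbf P_1f\|_2^2$. The operator $K$ has a symmetric $O(3)$-invariant kernel $k$ with
\[
|k(v,v_*)|\le \frac{Ce^{-\kappa|v-v_*|^2}}{|v-v_*|},\qquad
\int|k(v,v_*)|\frac{w(v)}{w(v_*)}\,dv_*\le\frac C{1+|v|}.
\]
Hence $K$ is bounded for $\|\cdot\|_\infty$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Let $K_R$ be the operator whose kernel is the restriction of $k$ to $\{|v|,|v_*|\le R,\ |v-v_*|\ge1/R\}$. This kernel is bounded, and the two estimates on $k$ give
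\begin{equation}\label{KR}
\|(K-K_R)f\|_\infty\le o(1)\|f\|_\infty\qquad\text{as }R\to\infty .
\end{equation}

\begin{lemma}\label{lem-Gamma}
The gain and loss parts $\Gamma_\pm$ of $\Gamma$ satisfy
\[
\|\nu^{-1}\Gamma_\pm(f,h)\|_\infty\le C\|f\|_\infty\|h\|_\infty,\qquad
\|\Gamma_\pm(f,h)\|_1\le C\|f\|_2\|h\|_2 .
\]
\end{lemma}

\begin{proof}
Since $|v-v_*|^\beta\mu(v_*)^{1/4}\le C\nu(v)$, we have
\[
|\Gamma_+(f,h)|\le C\nu\iint\mu(v_*)^{1/4}|f(v')h(v_*')|\,d\omega\,dv_* .
\]
The first bound follows from $w(v)\le w(v')w(v_*')$. The Cauchy--Schwarz inequality and $dv'dv_*'=dv\,dv_*$ give $\|\nu^{-1}\Gamma_+(f,h)\|_{L^2_v}\le C\|f\|_{L^2_v}\|h\|_{L^2_v}$. This implies the second bound, because $\nu/w\in L^2_v$. The same argument applies to $\Gamma_-$.
\end{proof}

The geodesic flow preserves $dx\,dv$ and $|v|$. Thus $S(t)f=e^{-\nu t}f\circ\Phi_{-t}$ has norm at most $e^{-\nu_0t}$ for $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The semigroup $U(t)$ is defined in these three spaces by bounded perturbation. A mild solution of \eqref{pert} is a solution of
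\begin{equation}\label{mild}
f(t)=S(t)f_0+\int_0^tS(t-s)\big[Kf+\Gamma(f,f)\big](s)\,ds .
\end{equation}
The operators $U(t)$ commute with $G$. With $\Rv f(x,v)=f(x,-v)$, they satisfy
\begin{equation}\label{energy}
U(t)^*=\Rv U(t)\Rv,\qquad \frac d{dt}\|U(t)f\|_2^2\le-\kappa\|\mathbf P_1U(t)f\|_2^2 .
\end{equation}

We turn to the group. By the spectral theorem,
\begin{equation}\label{pN}
p(t)=\int e^{-\lambda t}dN(\lambda)=t\int_0^\infty N(\lambda)e^{-\lambda t}\,d\lambda .
\end{equation}
So $p$ is decreasing and log-convex, with $p(0)=1$ and $p'(0)=-|\Sigma|$. In particular, for $0\le s\le t$,
\begin{equation}\label{logc}
p(t-s)p(s)\le p(t),\qquad e^{-|\Sigma|(t-s)}p(s)\le p(t).
\end{equation}

\begin{lemma}[\cite{Kesten}, \cite{Gromov}, {\cite[Chapter VI]{VSC}}]\label{lem-group}
The group $G$ is amenable if and only if $0$ lies in the spectrum of $\Delta_G$, that is, $N(\lambda)>0$ for all $\lambda>0$. Moreover, one of the following holds.
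\begin{enumerate}
\item[\rm(i)] $G$ has polynomial growth of integer degree $d\ge1$, and $p(t)\asymp(1+t)^{-d/2}$. Here $d\le2$ exactly when $G$ is virtually $\Z$ or $\Z^2$.
\item[\rm(ii)] $p(t)=O(t^{-m})$ for every $m$.
\end{enumerate}
\end{lemma}

Let $\mathcal H$ be a Hilbert space with orthonormal basis $(e_j)$. The bounded operators on $\ell^2(G)\otimes\mathcal H$ that commute with left translations form a von Neumann algebra, with the faithful normal semifinite trace
\[
\tr T=\sum_j\langle T(\delta_e\otimes e_j),\delta_e\otimes e_j\rangle .
\]
This applies to $L^2(TX)=\ell^2(G)\otimes L^2(TX|_{X_0})$. If $T$ is a bounded equivariant map between two such spaces, the projections onto $(\ker T)^\perp$ and $\overline{\operatorname{ran}T}$ have the same trace \cite[Chapter 1]{Luck}. For $T$ in the algebra and $r>0$, define the singular number
\[
\sn_r(T)=\inf\big\{\|TP\|:\ P\text{ an equivariant orthogonal projection},\ \tr(I-P)\le r\big\}.
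\]
It is nonincreasing in $r$. Spaces are complexified when these notions are used.

\begin{lemma}[{\cite[Lemma 2.5, Corollary 2.8, Theorem 4.2]{FK}}]\label{lem-FK}
One has $\sn_r(T_1TT_2)\le\|T_1\|\|T_2\|\sn_r(T)$ and $\tr(T^*T)=\int_0^\infty\sn_r(T)^2dr$. The function $\Lambda_r(T)=\exp\int_0^r\log\sn_{r'}(T)\,dr'$ satisfies
\[
\Lambda_r(T_1T_2)\le\Lambda_r(T_1)\Lambda_r(T_2).
\]
\end{lemma}

Finally, let $Db$ be the symmetric part of $\nabla b$, and put $Au=(\nabla a,Db,\nabla c)$ for $u=(a,b,c)$. The solutions of $Au=0$ on $X$ form the space $\mathfrak m=\R\times\mathfrak k\times\R$, where $\mathfrak k$ is the space of Killing fields. Thus $\dim\mathfrak m\le8$.

\begin{lemma}\label{lem-Korn}
There is a smooth bounded connected open set $\OO\supset\overline{X_0}$, meeting $\sigma\OO$ for every $\sigma\in\Sigma$, such that
\begin{equation}\label{Korn}
\|u-\Pi u\|_{H^1(\OO)}\le C\|Au\|_{L^2(\OO)},
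\end{equation}
where $\Pi$ is the $L^2(\OO)$-orthogonal projection onto $\mathfrak m$. The operator $A$ is closed on $H^1(X)$, and on the domain of $A^*A$,
\begin{equation}\label{ell}
\|\nabla Au\|\le C\big(\|A^*Au\|+\|Au\|\big).
\end{equation}
\end{lemma}

\begin{proof}
A Killing field on a connected open set is determined by its value and derivative at one point. Along a connected exhaustion of $X$, the spaces of Killing fields therefore decrease and eventually stabilize. So we may take $\OO$ so large that every Killing field on $\OO$ extends to $X$. Korn's second inequality \cite{CJ} gives $\|u\|_{H^1(\OO)}\le C(\|Au\|_{L^2(\OO)}+\|u\|_{L^2(\OO)})$. Together with Rellich's theorem, it yields \eqref{Korn}. Summed over the translates of $\OO$, which have bounded overlap, it shows that $A$ is closed.

The operator $A^*A$ is elliptic. Interior regularity for $u-\Pi u$ and \eqref{Korn} give
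\[
\|\nabla Au\|_{L^2(X_0)}\le C\big(\|A^*Au\|_{L^2(\OO)}+\|Au\|_{L^2(\OO)}\big).
\]
Summing over translates gives \eqref{ell}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} Estimates}\label{sec3}

The change of variables from velocity to position in \cite{Guo} degenerates at conjugate points. The next lemma shows that they contribute little.

\begin{lemma}\label{lem-cov}
For $r,\delta>0$ there is $C_{r,\delta}$ such that, for all $y\in X$ and all bounded Borel functions $\varrho\ge0$,
\[
\int_{\xi\in T_yX,\ |\xi|\le r}\varrho(\exp_y\xi)\,d\xi\le\delta\sup\varrho+C_{r,\delta}\int_{B(y,r)}\varrho\,dx .
\]
\end{lemma}

\begin{proof}
We may assume that $y\in\overline{X_0}$. Let $j(y,\xi)$ be the absolute value of the Jacobian of $\exp_y$, and let $m_\eta(y)$ be the measure of $\{|\xi|\le r:\ j(y,\xi)\le\eta\}$. Conjugate points are isolated on each geodesic, so $m_\eta(y)$ decreases to $0$ as $\eta\downarrow0$. Each $m_\eta$ is upper semicontinuous. By Dini's theorem, there is $\eta>0$ with $m_\eta\le\delta$ on $\overline{X_0}$.

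The compact set $\{y\in\overline{X_0},\ |\xi|\le r,\ j\ge\eta\}$ is covered by finitely many open sets on which $(y,\xi)\mapsto(y,\exp_y\xi)$ is injective. We change variables on each of them.
\end{proof}

In particular, the preimage of a null set under $\exp_y$ is null, so the supremum may be replaced by the essential supremum.

\begin{proposition}\label{prop-Linf}
If $\|f_0\|_\infty<\infty$, then
\begin{equation}\label{Linf}
\|U(t)f_0\|_\infty\le Ce^{-\nu_1t}\|f_0\|_\infty+C\sup_{0\le s\le t}e^{-\nu_1(t-s)}\|U(s)f_0\|_{\rm ul}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(t)=U(t)f_0$, and put
\[
M(t)=\sup_{s\le t}e^{\nu_1s}\|f(s)\|_\infty<\infty,\qquad M_0(t)=\sup_{s\le t}e^{\nu_1s}\|f(s)\|_{\rm ul}.
\]
Applying Duhamel's formula twice gives
\[
f(t)=S(t)f_0+\int_0^tS(t-s)KS(s)f_0\,ds+\int_0^t\!\!\int_0^sS(t-s)KS(\tau)Kf(s-\tau)\,d\tau\,ds .
\]
The first two terms have norm at most $Ce^{-\nu_1t}\|f_0\|_\infty$. The last integrand has norm at most $Ce^{-\nu_1t}e^{-\nu_1(t-s+\tau)}M(t)$. We replace both factors $K$ by $K_R$ and restrict $\tau$ to $[1/R,R]$. By \eqref{KR}, we can fix $R$ so that the resulting error is at most $\frac14e^{-\nu_1t}M(t)$.

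Given a function $h$ on $TX$, let $\varrho(x)=\int_{|v|\le R}|h(x,v)|\,dv$. For $\tau\in[1/R,R]$, Lemma~\ref{lem-cov} with $r=R^2$ gives
\begin{align*}
|wK_RS(\tau)K_Rh|(y,v)&\le C_Re^{-\nu_0\tau}\int_{|v_*|\le R}\varrho\big(\exp_y(-\tau v_*)\big)\,dv_*\\
&\le C_Re^{-\nu_0\tau}\big(\delta\|h\|_\infty+C_{R,\delta}\|h\|_{\rm ul}\big).
\end{align*}
For small $\delta$ we obtain $M(t)\le C\|f_0\|_\infty+\frac12M(t)+CM_0(t)$, which is \eqref{Linf}.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2} Estimates}\label{sec4}

\subsection{Macroscopic Dissipation}

Let $J=(I-\Delta)^{-1}$ on functions and $J_1=(I+D^*D)^{-1}$ on vector fields. Then $\J=(I+A^*A)^{-1}$ acts by $\J u=(Ja,J_1b,Jc)$. Define
\[
[u]^2=\langle A^*A\J u,u\rangle=\|A\J u\|^2+\|A^*A\J u\|^2,
\]
and split it by components as $[u]^2=[a]^2+[b]^2+[c]^2$. By \eqref{ell},
\begin{equation}\label{reg1}
\|u-\J u\|+\|A\J u\|_{H^1}\le C[u].
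\end{equation}
The operators $\nabla J^{1/2}$, $DJ_1^{1/2}$ and their adjoints are bounded on $L^2$. For a function $\varphi$ we have $\nabla\varphi=\nabla J\varphi-D^*\big((\varphi-J\varphi)g\big)$, and therefore
\begin{equation}\label{reg2}
\|J_1\nabla\varphi\|+\|DJ_1\nabla\varphi\|\le C[\varphi].
\end{equation}
If $f$ has macroscopic part $u=(a,b,c)$, we set
\[
\D(f)=\|\mathbf P_1f\|_2^2+[u]^2+\|J^{1/2}\dv b\|^2 .
\]

\begin{lemma}\label{lem-macro}
There is a $G$-invariant quadratic form $\E$ with $\frac12\|f\|_2^2\le\E(f)\le2\|f\|_2^2$ such that every $f(t)=U(t)f_0$, $f_0\in L^2$, satisfies
\begin{equation}\label{ED}
\frac d{dt}\E(f)\le-\kappa\D(f),\qquad \|\J\partial_tu\|^2\le C\D(f).
\end{equation}
\end{lemma}

\begin{proof}
Introduce the stress and the heat flux
\[
\Theta=\int\Big(v\otimes v-\frac{|v|^2}3g\Big)\mu^{1/2}f\,dv,\qquad
q=\int v\,\frac{|v|^2-5}{\sqrt6}\,\mu^{1/2}f\,dv .
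\]
We have $\T|v|=0$, and $\T[\Psi(v,\dots,v)]=(\nabla_v\Psi)(v,\dots,v)$ for every tensor field $\Psi$. So the moment equations have their Euclidean form, with covariant derivatives:
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\partial_ta+\dv b=0,\\
&\partial_tb+\nabla\big(a+\sqrt{2/3}\,c\big)+\dv\Theta=0,\\
&\partial_tc+\sqrt{2/3}\,\dv b+\dv q=0,\\
&\partial_t\Theta+2Db-\tfrac23(\dv b)g=r_1+\dv r_2,\\
&\partial_tq+\tfrac53\nabla c=r_3+\dv r_4 .
\end{aligned}\right.
\end{equation}
Write $m=\|\mathbf P_1f\|_2$ and $z=\|J^{1/2}\dv b\|$. The tensors $\Theta,q,r_1,\dots,r_4$ are velocity moments of $\mathbf P_1f$, so their $L^2$ norms are at most $Cm$. The first three equations and \eqref{reg2} give the second estimate in \eqref{ED}.

Consider the bounded quadratic forms
\[
I_1=\langle q,\nabla Jc\rangle,\qquad I_2=\langle b,\nabla J(a-\sqrt6\,c)\rangle,\qquad I_3=\langle\Theta,DJ_1b\rangle .
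\]
In each of them, the first factor lies in $C_tL^2\cap C^1_tH^{-1}$ and the second in $C_tH^1\cap C^1_tL^2$. Hence the product rule applies.

\step{Step 1. The temperature.}
By \eqref{mom} and \eqref{reg1},
\[
I_1'\le-\tfrac53[c]^2+Cm\big([c]+z+m\big).
\]

\step{Step 2. The density and the divergence.}
Put $\varphi=a-\sqrt6\,c$. Then $\partial_t\varphi=\dv b+\sqrt6\dv q$, and so
\begin{align*}
I_2'&=-\big\langle\nabla(a+\sqrt{2/3}\,c),\nabla J\varphi\big\rangle+\langle\Theta,\nabla^2J\varphi\rangle-z^2-\sqrt6\,\langle J\dv b,\dv q\rangle\\
&\le-\tfrac12[a]^2-\tfrac12z^2+C[c]^2+Cm^2 .
\end{align*}

\step{Step 3. The velocity.}
By \eqref{reg1}, $|\langle\dv b,\dv J_1b\rangle|\le z\|\dv J_1b\|_{H^1}\le Cz[b]$. We estimate $DJ_1\partial_tb$ by \eqref{reg2}, and obtain
\[
I_3'\le-2[b]^2+C(z+m)[b]+Cm\big([a]+[c]+m\big).
\]

Choose $\varepsilon_1$ small and then $\varepsilon_2\ll\varepsilon_1$. The form $I=I_1+\varepsilon_1I_2+\varepsilon_2I_3$ then satisfies $I'\le-\kappa([u]^2+z^2)+Cm^2$. By \eqref{energy}, we may take $\E=\|f\|_2^2+\varepsilon_3I$ with $\varepsilon_3$ small.
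\end{proof}

\subsection{Reduction to the Deck Group}

The group acts on $\mathfrak m$ by $\rho(\gamma)u=\gamma\cdot u$. Fix a Euclidean norm on $\mathfrak m$. Define the bounded self-adjoint operator $\Delta_\rho$ on $\ell^2(G;\mathfrak m)$, and the map $\pi$, by
\[
\langle\Delta_\rho k,k\rangle=\frac12\sum_{\gamma\in G}\sum_{\sigma\in\Sigma}|\rho(\sigma)k(\gamma\sigma)-k(\gamma)|^2,\qquad
(\pi u)(\gamma)=\Pi(\gamma^{-1}\cdot\J u).
\]
Both are equivariant for left translations.

\begin{lemma}\label{lem-disc}
For $u\in L^2(X)$,
\[
\|\pi u\|\le C\|\J u\|,\qquad \|u\|\le C\big(\|\pi u\|+[u]\big),\qquad \langle\Delta_\rho\pi u,\pi u\rangle\le C[u]^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from bounded overlap. Put $k=\pi u$ and $e_\gamma=\|\gamma^{-1}\cdot\J u-k(\gamma)\|_{L^2(\OO)}$. By \eqref{Korn},
\begin{equation}\label{egam}
\sum_\gamma e_\gamma^2\le C\|A\J u\|^2\le C[u]^2 .
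\end{equation}
Together with \eqref{reg1}, this gives the second bound. In $L^2(\OO\cap\sigma\OO)$, the field $\gamma^{-1}\cdot\J u$ lies within $e_\gamma$ of $k(\gamma)$ and within $e_{\gamma\sigma}$ of $\rho(\sigma)k(\gamma\sigma)$. The $L^2$ norm on a nonempty open set is a norm on $\mathfrak m$. Hence $|\rho(\sigma)k(\gamma\sigma)-k(\gamma)|\le C(e_\gamma+e_{\gamma\sigma})$, which gives the third bound.
\end{proof}

\begin{lemma}\label{lem-twist}
{\rm(i)} If $G$ is non-amenable, then $\Delta_\rho\ge\kappa$.

{\rm(ii)} If $\rho$ preserves the norm of $\mathfrak m$, then $\tr\mathbf 1_{[0,\lambda]}(\Delta_\rho)\le8N(\lambda)$.
\end{lemma}

\begin{proof}
(i) Suppose that $\|k_n\|=1$ and $\langle\Delta_\rho k_n,k_n\rangle\to0$. The matrices $M_n=\sum_\gamma k_n(\gamma)k_n(\gamma)^{\mathsf T}$ are nonnegative and have trace one. Along a subsequence they converge to some $M\ne0$. By the Cauchy--Schwarz inequality, $\rho(\sigma)M\rho(\sigma)^{\mathsf T}=M$ for $\sigma\in\Sigma$. Thus $\rho$ preserves the space $V=\operatorname{ran}M$ and the norm
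\[
|y|_M=\sup\{y\cdot\xi:\ M\xi\cdot\xi\le1\},\qquad y\in V .
\]
Let $P_V$ be the orthogonal projection onto $V$. Then $\|k_n-P_Vk_n\|^2=\operatorname{tr}((I-P_V)M_n)\to0$. It follows that the scalar functions $\alpha_n=|P_Vk_n|_M$ satisfy $\liminf\|\alpha_n\|>0$ and $\langle\Delta_G\alpha_n,\alpha_n\rangle\to0$. By Lemma~\ref{lem-group}, $G$ is amenable.

(ii) The unitary map $Wk(\gamma)=\rho(\gamma)k(\gamma)$ conjugates $\Delta_\rho$ to $\Delta_G\otimes I$ and fixes $\delta_e\otimes\mathfrak m$ pointwise. So the trace equals $N(\lambda)\dim\mathfrak m$.
\end{proof}

\begin{remark}\label{rem-H}
Under \eqref{H} we may assume that both Lemma~\ref{lem-disc} and Lemma~\ref{lem-twist}(ii) apply. If all Killing fields are bounded, then $\rho(G)$ is a bounded group of matrices, and we choose an invariant Euclidean norm.

If $\operatorname{Ric}\le0$, we define $\Pi$ and $\pi$ with the space of parallel fields in place of $\mathfrak k$. These fields are bounded. After enlarging $\OO$, the argument of Lemma~\ref{lem-Korn} gives $\|u-\Pi u\|_{L^2(\OO)}\le C\|\nabla u\|_{L^2(\OO)}$. Bochner's formula
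\[
2\|Db\|^2=\|\nabla b\|^2+\|\dv b\|^2-\int_X\operatorname{Ric}(b,b)\,dx\ge\|\nabla b\|^2
\]
then yields \eqref{egam}, and the two proofs above are unchanged.
\end{remark}

\subsection{Upper Bounds}

\begin{proposition}\label{prop-up}
{\rm(i)} If $G$ is non-amenable, then $\|U(t)f\|_2\le Ce^{-\kappa t}\|f\|_2$.

{\rm(ii)} If \eqref{H} holds, then $\|U(t)f\|_{\rm ul}\le Cp(\kappa t)^{1/2}\|f\|_2$.
\end{proposition}

\begin{proof}
In case (i), Lemmas~\ref{lem-disc} and \ref{lem-twist} give $\E\le C\D$, and we conclude by \eqref{ED}. We now prove (ii).

\step{Step 1. Contraction on a large subspace.}
Let $0<\lambda\le1$ and $E_\lambda=\mathbf 1_{[0,\lambda]}(\Delta_\rho)$. Let $f(t)=U(t)f_0$, and suppose that
\begin{equation}\label{sub}
E_\lambda\pi u(0)=0 .
\end{equation}
For $0\le t\le1$, Lemmas~\ref{lem-macro} and \ref{lem-disc} give
\[
\|E_\lambda\pi u(t)\|^2\le\int_0^1\|\pi\partial_su\|^2ds\le C\int_0^1\D\,ds,\qquad
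\|(I-E_\lambda)\pi u(t)\|^2\le\frac C\lambda\D(f(t)).
\]
Using the second bound of Lemma~\ref{lem-disc}, we deduce that
\[
\E(f(1))\le\int_0^1\E\,dt\le\frac C\lambda\int_0^1\D\,dt\le\frac C\lambda\big[\E(f_0)-\E(f(1))\big].
\]
Thus $\E(f(1))\le e^{-\kappa_1\lambda}\E(f_0)$, with $\kappa_1>0$ independent of $\lambda$.

\step{Step 2. Iteration.}
Write $\E(f)=\|Bf\|_2^2$ with $B$ positive and equivariant, so that $\|B\|\|B^{-1}\|\le2$. The operator $T=BU(1)B^{-1}$ is a contraction. The functions $Bf_0$ with $f_0$ satisfying \eqref{sub} form the kernel of a bounded equivariant map into $\operatorname{ran}E_\lambda$. The projection onto the orthogonal complement of this kernel therefore has trace at most $8N(\lambda)$. By Step 1,
\[
\sn_r(T)^2\le e^{-\kappa_1\lambda}\qquad\text{for }r>8N(\lambda).
\]
Since $\|T\|\le1$, Lemma~\ref{lem-FK} gives
\[
\sn_{2r}(T^n)^{2r}\le\Lambda_{2r}(T^n)\le\Lambda_{2r}(T)^n\le\sn_r(T)^{nr}.
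\]
Put $\tau=\kappa_1n/2$. We have shown that the set $\{r:\ \sn_r(T^n)^2>e^{-\lambda\tau}\}$ has measure at most $16N(\lambda)$, for every $\lambda\in(0,1]$. Integrating over level sets and using \eqref{pN} and \eqref{logc}, we find
\begin{equation}\label{sing}
\int_0^1\sn_r(T^n)^2dr\le e^{-\tau}+16\tau\int_0^1N(\lambda)e^{-\lambda\tau}d\lambda\le17\,p(\tau/|\Sigma|).
\end{equation}

\step{Step 3. Localized data.}
Let $h$ be supported over $X_0$, with $\|h\|_2=1$. Its translates are orthonormal. The projection $P$ onto their closed span has trace one, so $\sn_r(U(n)P)=0$ for $r\ge1$. Computing the trace in a basis that contains $h$, we obtain
\[
\|U(n)h\|_2^2=\tr\big(PU(n)^*U(n)P\big)\le\int_0^1\sn_r(U(n))^2dr\le4\int_0^1\sn_r(T^n)^2dr .
\]
By \eqref{sing}, \eqref{logc} and contractivity, $\|U(t)h\|_2^2\le Cp(\kappa t)$ for all $t\ge0$. The same bound holds over every $\gamma X_0$, and for $U(t)^*=\Rv U(t)\Rv$. Statement (ii) follows by duality.
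\end{proof}

\subsection{Lower Bounds}

\begin{lemma}\label{lem-slow}
Suppose that $f=\mathbf P_0f$ has macroscopic part in $H^1(X)$, and that $\mathbf P_0\T f=0$. Then
\[
\|U(t)f-f\|_2^2\le Ct\|\T f\|_2^2 .
\]
\end{lemma}

\begin{proof}
The function $h=U(t)f-f$ solves $\partial_th+\T h+Lh=-\T f$ with $h(0)=0$. Hence
\[
\frac d{dt}\|h\|_2^2\le-\kappa\|\mathbf P_1h\|_2^2+2\|\T f\|_2\|\mathbf P_1h\|_2\le C\|\T f\|_2^2 .\qedhere
\]
\end{proof}

Choose $\chi\in C_c^\infty(X)$ with $\chi\ge0$ and $\sum_\gamma\gamma\cdot\chi=1$. For $\alpha\in\ell^2(G)$, put
\[
f_\flat=\chi(x)(|v|^2-5)\mu^{1/2},\qquad \chi_\alpha=\sum_\gamma\alpha(\gamma)\,\gamma\cdot\chi,\qquad f_\alpha=\chi_\alpha(x)(|v|^2-5)\mu^{1/2}.
\]
Then $\mathbf P_0\T f_\alpha=0$. On $\gamma X_0$ we have $\chi_\alpha-\alpha(\gamma)=\sum_{\gamma'}(\alpha(\gamma')-\alpha(\gamma))\,\gamma'\cdot\chi$, and only those $\gamma'$ at bounded word distance from $\gamma$ contribute. Therefore
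\[
\Big\|\chi_\alpha-\sum_\gamma\alpha(\gamma)\mathbf 1_{\gamma X_0}\Big\|^2+\|\nabla\chi_\alpha\|^2\le C\langle\Delta_G\alpha,\alpha\rangle .
\]
Suppose that $\langle\Delta_G\alpha,\alpha\rangle\le\lambda\|\alpha\|^2$ with $\lambda$ small. By Lemma~\ref{lem-slow}, there is a constant $\kappa_2>0$ such that
\begin{equation}\label{quasi}
\|f_\alpha\|_2\ge\kappa\|\alpha\|,\qquad \|U(t)f_\alpha-f_\alpha\|_2\le\tfrac12\|f_\alpha\|_2\quad\text{for }0\le t\le4\kappa_2/\lambda .
\end{equation}
In the absence of Killing fields, this slow decay persists for all time.

\begin{lemma}\label{lem-convex}
Suppose that $\mathfrak k=0$. There are $\lambda_1,C_1>0$ such that, if $0<\lambda\le\lambda_1$ and $\alpha$ is real with $\langle\Delta_G\alpha,\alpha\rangle\le\lambda\|\alpha\|^2$, then
\[
\|U(t)f_\alpha\|_2^2\ge\kappa e^{-C_1\lambda t}\|f_\alpha\|_2^2,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
All functions in this proof are real.

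\step{Step 1. A nonnegative form.}
Since $\pi(0,b,0)=0$, Lemma~\ref{lem-disc} gives $\|b\|\le C[b]$. The part of $f$ that is odd in $v$ thus has squared norm at most $\|b\|^2+\|\mathbf P_1f\|_2^2\le C\D(f)$. By \eqref{ED}, every linearized solution satisfies
\[
\langle f,\Rv f\rangle\ge\|f\|_2^2-C\D(f)\ge\tfrac12\E(f)+C_2\frac d{dt}\E(f).
\]
With $\eta=1/(2C_2)$, the right side equals $C_2e^{-\eta t}\frac d{dt}(e^{\eta t}\E)$. Hence, for each $s\ge0$, the symmetric form
\[
\mathfrak B_s(f,h)=\int_0^se^{-\eta(s-t)}\langle U(t)f,\Rv U(t)h\rangle\,dt+2C_2e^{-\eta s}\langle f,h\rangle
\]
is nonnegative on $L^2(TX)$.

\step{Step 2. Approximate logarithmic convexity.}
Let $f=f_\alpha/\|f_\alpha\|_2$ and $\tau=\kappa_2/\lambda$. By decreasing $\lambda_1$, we may take $\tau$ as large as we wish. Since $\Rv f=f$, \eqref{energy} gives
\[
\langle U(t)f,\Rv U(t')f\rangle=y\Big(\frac{t+t'}2\Big),\qquad\text{where } y(t)=\langle U(2t)f,f\rangle .
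\]
In particular $|y(t)|\le\|U(t)f\|_2^2\le1$. By \eqref{quasi}, $y\ge\frac12$ on $[0,2\tau]$. Set
\[
Y_n=\eta\int_0^{n\tau}e^{-\eta(n\tau-t)}y(t)\,dt .
\]
Then $Y_1,Y_2\in[\frac14,1]$. Let $h=U(2\tau)f$. The values of $\eta\mathfrak B_{n\tau}$ at $(f,f)$, $(f,h)$ and $(h,h)$ differ from $Y_n$, $Y_{n+1}$ and $Y_{n+2}$, respectively, by at most $\epsilon_n=2e^{-\eta n\tau}$. The Cauchy--Schwarz inequality for $\mathfrak B_{n\tau}$ yields
\begin{equation}\label{CS}
(Y_{n+1}-\epsilon_n)_+^2\le(Y_n+\epsilon_n)(Y_{n+2}+\epsilon_n).
\end{equation}

\step{Step 3. Induction.}
Put $\delta_n=8^{n+2}\epsilon_n$. For large $\tau$ we have $\sum_{n\ge1}\delta_n\le\frac18$. We claim that the ratios $\vartheta_n=Y_{n+1}/Y_n$ are all at least $\frac18$. We know that $\vartheta_1\ge\frac14$. If the claim holds up to $n$, then $Y_n$, $Y_{n+1}$ and $\vartheta_nY_{n+1}$ are at least $8^{-n-2}$. So \eqref{CS} gives
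\[
\vartheta_{n+1}\ge\vartheta_n\Big[\frac{(1-\delta_n)^2}{1+\delta_n}-\delta_n\Big]\ge\vartheta_n(1-4\delta_n).
\]
Multiplying these inequalities gives $\vartheta_{n+1}\ge\frac14\prod_j(1-4\delta_j)\ge\frac18$, which proves the claim.

Splitting the integral that defines $Y_n$ at $n\tau/2$, we now find
\[
8^{-n}\le Y_n\le e^{-\eta n\tau/2}+\|U(n\tau/2)f\|_2^2 .
\]
For large $\tau$ this gives $\|U(n\tau/2)f\|_2^2\ge\frac128^{-n}$ for all $n\ge1$. The lemma follows, since $\|U(t)f\|_2$ is nonincreasing.
\end{proof}

\section{Global Existence and Large-Time Behavior}\label{sec5}

Define the bilinear maps
\[
Z[f,h](t)=\int_0^tS(t-s)\Gamma(f,h)(s)\,ds,\qquad
\mathcal Q[f,h](t)=Z[f,h](t)+\int_0^tU(t-s)KZ[f,h](s)\,ds .
\]
By Duhamel's formula, \eqref{mild} is equivalent to
\begin{equation}\label{fix}
f=U(t)f_0+\mathcal Q[f,f].
\end{equation}

\begin{lemma}\label{lem-fix}
Suppose that $\psi:[0,\infty)\to(0,1]$ satisfies, for $0\le s\le t$ and all $h$,
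\begin{gather}
e^{-\nu_1(t-s)/2}\psi(s)^2\le\psi(t)^2,\qquad \int_0^t\psi(t-s)\psi(s)^2ds\le C\psi(t),\label{psi}\\
\|U(t)h\|_2+\|U(t)h\|_\infty\le C\psi(t)\|h\|_{1,\infty}.\label{psiU}
\end{gather}
Put $\|f\|_\psi=\sup_{t\ge0}\psi(t)^{-1}(\|f(t)\|_2+\|f(t)\|_\infty)$. If $\varepsilon=\|U(\cdot)f_0\|_\psi$ is small enough, then \eqref{pert} has a global solution with
\[
\|f-U(\cdot)f_0\|_\psi\le C\varepsilon^2,\qquad \|Z[f,f](t)\|_{1,\infty}\le C\varepsilon^2\psi(t)^2 .
\]
If $F_0\ge0$, then $F\ge0$.
\end{lemma}

\begin{proof}
The function $\nu$ is constant along geodesics, and $\int_0^t\nu e^{-\nu(t-s)/2}ds\le2$. So Lemma~\ref{lem-Gamma} and the first condition in \eqref{psi} give
\[
\|Z[f,h](t)\|_{1,\infty}\le C\psi(t)^2\|f\|_\psi\|h\|_\psi .
\]
The other two hypotheses then give $\|\mathcal Q[f,h]\|_\psi\le C\|f\|_\psi\|h\|_\psi$. We solve \eqref{fix} by contraction in the ball $\|f\|_\psi\le2\varepsilon$. Nonnegativity follows by applying Lemma~\ref{lem-local} on successive time intervals.
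\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm1}]
Let $G$ be non-amenable. Statement (b) is Proposition~\ref{prop-up}(i). Since $\|\cdot\|_{\rm ul}\le\|\cdot\|_2$, estimate \eqref{Linf} gives
\[
\|U(t)h\|_2+\|U(t)h\|_\infty\le Ce^{-\kappa t}\big(\|h\|_2+\|h\|_\infty\big),
\]
where we may take $\kappa\le\nu_1/4$. Lemma~\ref{lem-fix} with $\psi(t)=e^{-\kappa t}$ now proves (c).

Conversely, let $G$ be amenable and fix a large $t$. By Lemma~\ref{lem-group}, there is a nonzero $\alpha$ with $\langle\Delta_G\alpha,\alpha\rangle\le(\kappa_2/t)\|\alpha\|^2$. Replacing $\alpha$ by $|\alpha|$, we may assume that $\alpha\ge0$. By \eqref{quasi},
\[
\|U(t)f_\alpha\|_2\ge\tfrac12\|f_\alpha\|_2,\qquad \|f_\alpha\|_\infty\le C\sup\alpha\le C\|f_\alpha\|_2,
\]
with $C$ independent of $t$. This rules out (b).

Suppose that (c) holds. For small $\varepsilon>0$ we have $\mu+\varepsilon\mu^{1/2}f_\alpha\ge0$. By \eqref{fix} and Lemma~\ref{lem-Gamma}, the corresponding solution satisfies $f(t)=\varepsilon U(t)f_\alpha+O(\varepsilon^2)$ in $L^2$. Letting $\varepsilon\to0$ in (c) gives $\frac12\le Ce^{-\kappa t}$, which is false for large $t$.
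\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm2}]
Let $\psi(t)=p(\kappa t)^{1/2}$. We take $\kappa$ so small that Proposition~\ref{prop-up}(ii) holds and $\kappa|\Sigma|\le\nu_1/2$. By \eqref{logc}, the first condition in \eqref{psi} holds. In particular $e^{-\nu_1t/2}\le\psi(t)^2$.

\step{Step 1. Linear decay.}
Propositions~\ref{prop-Linf} and \ref{prop-up}(ii) give
\begin{equation}\label{2inf}
\|U(t)h\|_\infty\le Ce^{-\nu_1t}\|h\|_\infty+C\psi(t)\|h\|_2 .
\end{equation}
The same estimate holds for $U(t)^*$. Let $h=U(t)f$, so that $\|h\|_\infty\le C\|f\|_{1,\infty}$. Then
\[
\|h\|_2^2=\langle f,U(t)^*h\rangle\le C\|f\|_1\big(e^{-\nu_1t}\|f\|_{1,\infty}+\psi(t)\|h\|_2\big).
\]
Hence $\|U(t)f\|_2\le C\psi(t)\|f\|_{1,\infty}$. Inserting this into \eqref{2inf} gives $\|U(2t)f\|_\infty\le C\psi(t)^2\|f\|_{1,\infty}$. After halving $\kappa$, we obtain both \eqref{rate} and \eqref{psiU}.

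\step{Step 2. Sharpness.}
The self-adjoint operator $\widetilde\Delta f=\sum_{\sigma\in\Sigma}(f-\sigma\cdot f)$ on $L^2(TX)$ commutes with $U(t)$. Left and right convolution by $\sum_\sigma(\delta_e-\delta_\sigma)$ have the same powers on $\delta_e$. Thus $\phi(\widetilde\Delta)f_\flat=f_{\phi(\Delta_G)\delta_e}$ for polynomials $\phi$. As $\alpha\mapsto f_\alpha$ is bounded, this identity extends to bounded Borel functions $\phi$.

Take $\phi=\mathbf 1_{[0,\lambda]}$ and $\alpha=\phi(\Delta_G)\delta_e$. Since $\phi(\widetilde\Delta)$ is an orthogonal projection that commutes with $U(t)$,
\begin{equation}\label{proj}
\|U(t)f_\flat\|_2\ge\|U(t)f_\alpha\|_2,\qquad \|\alpha\|^2=N(\lambda),\qquad \langle\Delta_G\alpha,\alpha\rangle\le\lambda\|\alpha\|^2 .
\end{equation}

Suppose first that $\mathfrak k=0$. By \eqref{proj}, \eqref{quasi} and Lemma~\ref{lem-convex},
\[
N(\lambda)e^{-C_1\lambda t}\le C\|U(t)f_\flat\|_2^2
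\]
for $\lambda\le\lambda_1$. This extends to all $\lambda>0$, because $N\le1$ and $N(\lambda_1)>0$. Formula \eqref{pN} then gives $p(2C_1t)\le C\|U(t)f_\flat\|_2^2$.

Suppose next that $G$ has polynomial growth of degree $d$. For every $s$ we have $N(\lambda)\ge p(s)-e^{-\lambda s/2}p(s/2)$. Taking $s$ to be a large multiple of $1/\lambda$ gives $N(\lambda)\ge\kappa\lambda^{d/2}$ for $\lambda\le1$. Now \eqref{proj} and \eqref{quasi}, with $\lambda=\kappa_2/t$, prove \eqref{lower} for large $t$. By monotonicity it holds for all $t$.

\step{Step 3. The nonlinear equation.}
We verify the second condition in \eqref{psi} using Lemma~\ref{lem-group}. If $G$ has polynomial growth of degree $d\ge3$, it is the elementary bound
\[
\int_0^t(1+t-s)^{-d/4}(1+s)^{-d/2}ds\le C(1+t)^{-d/4}.
\]
Otherwise $\psi$ is integrable, and \eqref{logc} gives $\psi(t-s)\psi(s)^2\le\psi(t)\psi(s)$. So Lemma~\ref{lem-fix} provides the global solution and its $L^2$ decay.

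In both cases $\psi^2$ is integrable. By \eqref{fix}, \eqref{rate} and the bound on $Z[f,f]$,
\[
\|f(t)\|_\infty\le C\|f_0\|_{1,\infty}\Big[\psi(t)^2+\int_0^t\psi(t-s)^2\psi(s)^2ds\Big]\le C\psi(t/2)^2\|f_0\|_{1,\infty}.
\]
Finally, if $f_0=\varepsilon f_\flat$, then $\|f(t)-\varepsilon U(t)f_\flat\|_2\le C\varepsilon^2\psi(t)$. For polynomial growth, this and \eqref{lower} give the last assertion of (iii).
\end{proof}

\appendix

\section{Local Existence and Nonnegativity}\label{appA}

\begin{lemma}\label{lem-local}
There are $\varepsilon_*,t_*>0$ with the following properties. Two mild solutions with the same datum and with $\sup_t\|f(t)\|_\infty\le2\varepsilon_*$ coincide. If $\|f_0\|_\infty\le\varepsilon_*$ and $F_0\ge0$, then such a solution exists on $[0,t_*]$ and satisfies $F\ge0$.
\end{lemma}

\begin{proof}
Write $\|f\|_*=\sup_{t\le t_*}\|f(t)\|_\infty$. For two such solutions, \eqref{mild} and Lemma~\ref{lem-Gamma} give $\|f-h\|_*\le C(t_*+\varepsilon_*)\|f-h\|_*$. This proves uniqueness when $t_*$ and $\varepsilon_*$ are small.

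For existence we use the usual positivity-preserving scheme, as in \cite{Guo}. Let $f^0=0$, and solve along geodesics
\[
(\partial_t+\T+\nu)f^{n+1}+\Gamma_-(f^{n+1},f^n)=Kf^n+\Gamma_+(f^n,f^n),\qquad f^{n+1}(0)=f_0 .
\]
If $\|f^n\|_*\le2\varepsilon_*$, the total coefficient of $f^{n+1}$ on the left is at least $\nu/2$. Lemma~\ref{lem-Gamma} then gives
\[
\|f^{n+1}\|_*\le\varepsilon_*+C(t_*+\varepsilon_*)\varepsilon_*\le2\varepsilon_*,\qquad
\|f^{n+1}-f^n\|_*\le C(t_*+\varepsilon_*)\|f^n-f^{n-1}\|_* .
\]
So $f^n$ converges to a mild solution. In terms of the gain and loss parts $Q_\pm$, the functions $F^n=\mu+\mu^{1/2}f^n$ satisfy
\[
(\partial_t+\T)F^{n+1}+Q_-(F^{n+1},F^n)=Q_+(F^n,F^n).
\]
They are nonnegative by induction, and so is their limit.
\end{proof}

\section{A Cover with Subdiffusive Decay}\label{appB}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop-ex}]
On $X=\R\times(\R/\Z)^2$, with coordinates $(r,y_1,y_2)$, take
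\[
g=dr^2+dy_1^2+(dy_2-r\,dy_1)^2 .
\]
The isometry $(r,y_1,y_2)\mapsto(r+1,y_1,y_2+y_1)$ generates a free cocompact action of $\Z$, whose quotient is the Heisenberg nilmanifold. The volume form is $dr\,dy_1dy_2$. The Killing field $\partial_{y_1}$ has length $\sqrt{1+r^2}$, so it is unbounded.

For $\phi\in C_c^\infty(\R)$, define
\[
b=-\phi'(r)\,\partial_{y_1}+\big(\phi(r)-r\phi'(r)\big)\,\partial_{y_2}.
\]
Then $|b|^2=\phi^2+\phi'^2$. The Lie derivatives along $b$ of $dr$, $dy_1$ and $dy_2-r\,dy_1$ are $0$, $-\phi''dr$ and $0$. Hence
\[
Db=-\tfrac12\phi''\,(dr\otimes dy_1+dy_1\otimes dr),
\]
which is trace free. For $f=b\cdot v\,\mu^{1/2}$ we have $\T f=Db(v,v)\mu^{1/2}$, and therefore $\mathbf P_0\T f=0$.

Take $\phi(r)=\phi_0(r/R)$, with $\phi_0\ne0$ fixed and $R\ge1$. Then
\[
\|f\|_2^2\asymp R,\qquad \|f\|_{1,\infty}\le CR,\qquad \|\T f\|_2^2\le CR^{-3}.
\]
Let $R$ be a large constant multiple of $t^{1/4}$. Lemma~\ref{lem-slow} gives
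\[
\|U(t)f\|_2\ge\tfrac12\|f\|_2\ge\kappa R^{-1/2}\|f\|_{1,\infty}\ge\kappa\,t^{-1/8}\|f\|_{1,\infty}.\qedhere
\]
\end{proof}

\end{document}
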